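# Heights and the arithmetic standard conjectures on flag varieties and abelian schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hard Lefschetz and Hodge index conjectures of Gillet and Soulé for polarizations with arbitrary metrics of positive curvature. On an abelian scheme, both statements hold in every codimension for the ring generated by divisors, modulo numerical equivalence, if and only if the height is positive. On a generalized flag variety, they hold for the whole arithmetic Chow ring once the normalized height exceeds an optimal constant which is independent of the metric. This constant vanishes if the simple factors of the group have rank at most two. The main step is a convexity formula for harmonic primitive forms along geodesics of Kähler metrics.

## 1 Introduction

The Hodge–Riemann relations of a projective manifold hold for every Kähler metric in an ample class. In Arakelov geometry the metric is part of the polarization, and the signs predicted by the analogous relations do depend on it. In this article we determine how they depend on it when the variety is homogeneous.

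Let $X$ be smooth and projective over the ring of integers $\mathcal O_K$ of a number field, with geometrically connected fibres of dimension $n\ge1$. We call an Hermitian line bundle $\overline L$ *positive* if $L$ is ample and its first Chern form $\omega$ is a Kähler form. Write $\hat L=\hat c_1(\overline L)$. The normalized height of $X$ is
$$
\hat h(\overline L):=\frac{\widehat{\deg}\,\hat L^{n+1}}{(n+1)\int_{X(\mathbf C)}\omega^n}.
$$
For $2p\le n+1$ consider the following statements about the real arithmetic Chow ring.

**(A$_p$)** The map $\hat L^{n+1-2p}:\widehat{CH}^p(X)_{\mathbf R}\to\widehat{CH}^{n+1-p}(X)_{\mathbf R}$ is bijective.

**(B$_p$)** If $0\ne x\in\widehat{CH}^p(X)_{\mathbf R}$ and $\hat L^{n+2-2p}x=0$, then $(-1)^p\,\widehat{\deg}(\hat L^{n+1-2p}x^2)>0$.

Gillet and Soulé [GS] conjectured them for a suitable metric. In the more precise form of [S, §5.3] (see also [KT]), they are expected for every arithmetically ample $\overline L$. Such a bundle is positive, and all horizontal subvarieties have positive height. The statement (B$_0$) only says that $\hat h(\overline L)>0$.

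Moriwaki [Mo] proved (B$_1$) for arithmetically ample bundles, extending the theorem of Faltings and Hriljac. Künnemann [K2] reduced the conjectures to Arakelov Chow groups and proved them for projective spaces. Künnemann and Maillot [KM] (see also Takeda [Ta]) obtained them for cellular schemes after rescaling a given metric by a sufficiently small factor. Kresch and Tamvakis [KT] treated Grassmannians of lines with the invariant metric. For abelian schemes, Künnemann studied Lefschetz statements for metrics with invariant curvature [K1] and heights of algebraically trivial cycles [K3].

Our first result concerns an abelian scheme $X$. Let $R\subset\widehat{CH}^*(X)_{\mathbf R}$ be the subring generated by all arithmetic divisor classes and all classes of differential forms. Its cohomology classes are the Lefschetz classes of [Mi] which come from divisors over $K$. Let $N$ be the quotient of $R$ by the radical of its intersection pairing.

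**Theorem 1.1** *Let $\overline L$ be any positive Hermitian line bundle on an abelian scheme. Then* (A$_p$) *and* (B$_p$) *hold in $N$ for all $p$ if and only if $\hat h(\overline L)>0$. In particular they hold for every arithmetically ample $\overline L$.*

So the inequality in codimension zero implies all the others, even when $X$ has points of negative height.

Our second result concerns the generalized flag varieties of a Chevalley group $G$, whose heights for invariant metrics were computed by Kaiser and Köhler [KK].

**Theorem 1.2** *Let $L$ be an ample line bundle on $X=G/P$ over $\operatorname{Spec}\mathbf Z$. There is a constant $\delta=\delta(X,L)\ge0$ with the following properties.*

*a) For every positive metric on $L$ with $\hat h(\overline L)>\delta$, the statements* (A$_p$) *and* (B$_p$) *hold for all $p$. For an invariant metric with $\hat h(\overline L)\le\delta$, some* (B$_p$) *fails.*

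*b) For $p\le1$ the condition $\hat h(\overline L)>0$ suffices.*

*c) One has $\delta(X\times X',L\boxtimes L')=\delta(X,L)+\delta(X',L')$.*

*d) If all simple factors of $G$ have rank at most two, then $\delta=0$. Hence the conjectures hold for these varieties in every codimension and for every arithmetically ample $\overline L$.*

The constant $\delta$ is a difference of two eigenvalues of one endomorphism of $H^*(X(\mathbf C),\mathbf R)$, which is attached to the invariant metric. We have not been able to prove that $\delta=0$ for all $G/P$. Thus in higher rank the conjecture for arbitrary metrics is reduced to a finite-dimensional inequality, but it is not settled. Also, Theorem 1.1 says nothing about cycles outside $R$, such as Ceresa cycles.

The proofs go as follows. In Section 2 we attach to $\overline L$ a quadratic form $Q_{\overline L}$ on primitive classes. Its value on the class $1$ is the height, and it varies with the metric like the Monge–Ampère energy. That energy is affine along the geodesics of Mabuchi, Semmes and Donaldson [D]. In Section 3 we show that $Q_{\overline L}$ is *convex* along them, in every codimension and on every variety. On a homogeneous variety the invariant metric is a critical point of the difference, so it is a minimum. Section 4 turns positivity of $Q_{\overline L}$ into (A$_p$) and (B$_p$). Sections 5 and 6 treat flag varieties and abelian schemes, and they are independent of each other.

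## 2 A quadratic form on primitive classes

We use the notation of [SABK] and [GS]. Set $\kappa=i/2\pi$ and $dd^c=\kappa\,\partial\bar\partial$. We write $c(x)$ for the curvature form of an arithmetic class $x$, and $a(\eta)$ for the class of a form $\eta$. Forms on $X(\mathbf C)=\bigsqcup_\sigma X_\sigma$ are real and have the usual symmetry under complex conjugation. The map $a$ vanishes on $\operatorname{im}\partial+\operatorname{im}\bar\partial$, and
$$
c(a(\eta))=dd^c\eta,\qquad a(\eta)\,x=a(\eta\,c(x)),\qquad \widehat{\deg}\,a(\eta)=\tfrac12\int_{X(\mathbf C)}\eta .
$$
Let $\overline L(\phi)$ be obtained from $\overline L$ by multiplying the square of the norm by $e^{-\phi}$. Its class is $\hat L+a(\phi)$ and its curvature is $\omega_\phi=\omega+dd^c\phi$.

Let $\overline L$ be positive, $2p\le n$ and $k=n-2p$. Assume that the cohomology class of $x\in\widehat{CH}^p(X)_{\mathbf R}$ is primitive. Choose $\eta$ such that $\hat y=x+a(\eta)$ has harmonic curvature $y$. Then $\omega^{k+1}y=0$ as a form, and $(-1)^py^2\omega^k\ge0$ pointwise.

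**Definition 2.1** *We set*
$$
Q_{\overline L}(x):=\frac{(-1)^p}{k+1}\,\widehat{\deg}(\hat L^{k+1}\hat y^2),\qquad \|x\|^2:=(-1)^p\int_{X(\mathbf C)}y^2\omega^k .
$$

Two choices of $\eta$ differ by a form $\eta'$ with $dd^c\eta'=0$. This changes the degree by $\int\omega^{k+1}y\eta'=0$. So $Q_{\overline L}(x)$ is well defined, and it depends only on $x$ modulo the image of $a$. The number $\|x\|^2$ is cohomological. Note that
$$
Q_{\overline L}(1)=\hat h(\overline L)\,\|1\|^2 .
$$

The dependence on the metric is described by the following functional. Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $n$, and let $y$ be a real harmonic primitive $(p,p)$-form. For a Kähler potential $\phi$, let $y_\phi=y+dd^c\eta$ be the $\omega_\phi$-harmonic form in the class of $y$. Define
$$
E_y(\phi):=\frac{(-1)^p}{k+1}\int_M\Big(\phi\,y^2\sum_{i=0}^k\omega_\phi^i\,\omega^{k-i}+\eta\,(y+y_\phi)\,\omega_\phi^{k+1}\Big).
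$$
As before, this does not depend on the choice of $\eta$. The functional $E_1$ is the Monge–Ampère energy. Expanding $(\hat L+a(\phi))^{k+1}(\hat y+a(\eta))^2$ gives
$$
Q_{\overline L(\phi)}(x)-Q_{\overline L}(x)=\frac12\sum_\sigma E_{y|X_\sigma}(\phi|X_\sigma). \tag{1}
$$

**Lemma 2.2** *Let $\phi_t$ be a smooth path of Kähler potentials. Set $\omega_t=\omega_{\phi_t}$, $y_t=y_{\phi_t}$ and $\mu_t=(-1)^py_t^2\omega_t^k$. Then*
$$
\frac d{dt}E_y(\phi_t)=\int_M\dot\phi_t\,\mu_t .
$$

**Proof:** The spaces of harmonic forms have constant dimension. So $y_t$ is smooth in $t$, and $\eta_t$ can be chosen smooth in $t$. The first summand in the integral defining $E_y$ has derivative $(k+1)\int\dot\phi_t\,y^2\omega_t^k$. By Stokes' theorem the second has derivative
$$
(k+1)\int\dot\phi_t\,(y_t^2-y^2)\,\omega_t^k+2\int\dot\eta_t\,y_t\,\omega_t^{k+1}.
$$
The last integral vanishes because $y_t$ is primitive. **Q.E.D.**

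## 3 A convexity formula for harmonic forms

We fix $t$ and drop it from the notation. Set $f=\dot\phi$. Let $V$ be the vector field of type $(1,0)$ with $\iota_V\omega=\bar\partial f$, and set $|\partial f|^2:=\kappa V(f)$. Thus $n\kappa\,\partial f\,\bar\partial f\,\omega^{n-1}=|\partial f|^2\omega^n$.

A form $u$ of type $(p-1,p)$ is primitive if $\omega^{k+2}u=0$. By the pointwise Hodge–Riemann relations,
$$
\langle u,v\rangle:=\frac{(-1)^{p-1}}{k+1}\int_M\kappa\,\bar v\wedge u\wedge\omega^{k+1}
$$
is a positive definite Hermitian product on such forms. We shall use two of them.

The first is $b:=\iota_Vy$. Contracting the identity $\omega^{k+1}y=0$ with $V$, and then conjugating, gives
$$
(k+1)\,\bar\partial f\,y\,\omega^k=-\omega^{k+1}b,\qquad (k+1)\,\partial f\,y\,\omega^k=-\omega^{k+1}\bar b. \tag{2}
$$
In particular $b$ is primitive. The second is provided by the following lemma.

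**Lemma 3.1** *There is a primitive $\bar\partial$-exact form $\gamma$ of type $(p-1,p)$ with $\dot y=\kappa\,\partial\gamma$. It satisfies $\langle b,\gamma\rangle=\langle\gamma,\gamma\rangle$.*

**Proof:** Let $\mathbf G$ be the Green operator of the $\partial$-Laplacian and set $\gamma=\kappa^{-1}\partial^*\mathbf G\dot y$. The form $\dot y$ is $\partial\bar\partial$-exact, and $\partial^*\mathbf G$ anticommutes with $\bar\partial$. Hence $\kappa\,\partial\gamma=\dot y$, the form $\gamma$ is $\bar\partial$-exact, and $\partial^*\gamma=0$.

The commutator of $\partial^*$ with multiplication by $\omega$ is a constant multiple of $\bar\partial$. Therefore $\partial^*(\omega^{k+2}\gamma)=0$. Differentiating $\omega^{k+2}y=0$ in $t$ gives $\omega^{k+2}\dot y=0$, so that $\partial(\omega^{k+2}\gamma)=0$. Thus $\omega^{k+2}\gamma$ is harmonic and $\bar\partial$-exact, and so it vanishes.

Now differentiate $\omega^{k+1}y=0$ in $t$. As $\dot\omega=\kappa\,\partial\bar\partial f$, equation (2) turns the result into
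$$
\partial\big(\omega^{k+1}(\gamma-b)\big)=0 .
$$
Since $\bar\gamma$ is $\partial$-exact, Stokes' theorem yields $\langle\gamma-b,\gamma\rangle=0$. **Q.E.D.**

**Theorem 3.2** *Along every smooth path of Kähler potentials,*
$$
\frac{d^2}{dt^2}E_y(\phi_t)=\int_M\big(\ddot\phi-|\partial\dot\phi|^2\big)\,\mu+2\,\langle b-\gamma,\,b-\gamma\rangle .
$$
*For $p=0$ the last term is absent.*

**Proof:** We differentiate the formula of Lemma 2.2 and integrate by parts. This gives
$$
\int\ddot\phi\,\mu-2(-1)^p\int\kappa\,\partial f\,\gamma\,y\,\omega^k-k(-1)^p\int\kappa\,\partial f\,\bar\partial f\,y^2\omega^{k-1}.
$$
By (2), the second term equals $-2\langle\gamma,b\rangle=-2\langle\gamma,\gamma\rangle$.

The form $\partial f\,y^2\omega^k$ has degree $2n+1$, so it is zero. Contracting it with $V$ we get
$$
k\,\partial f\,\bar\partial f\,y^2\omega^{k-1}=V(f)\,y^2\omega^k-2\,\partial f\,b\,y\,\omega^k ,
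$$
where the left side is read as $0$ if $k=0$. By (2) again, the third term equals $-\int|\partial f|^2\mu+2\langle b,b\rangle$. Finally $\langle b,b\rangle-\langle\gamma,\gamma\rangle=\langle b-\gamma,b-\gamma\rangle$ by Lemma 3.1. **Q.E.D.**

Geodesics need not be smooth, so we use the approximation theorem of X. X. Chen [CX]. *For every Kähler potential $\phi$ and every $\varepsilon>0$ there is a smooth path of Kähler potentials $(\phi_t)_{0\le t\le1}$ from $0$ to $\phi$ such that*
$$
\big(\ddot\phi_t-|\partial\dot\phi_t|^2\big)\,\omega_t^n=\varepsilon\,\omega^n . \tag{3}
$$

**Theorem 3.3** *Assume that $(-1)^py^2\omega^k=C\omega^n$ for a constant $C$. Then $E_y(\phi)\ge C\,E_1(\phi)$ for every Kähler potential $\phi$.*

**Proof:** Take a path as in (3) and set $F(t)=E_y(\phi_t)-CE_1(\phi_t)$. Then $F(0)=0$, and $F'(0)=0$ by Lemma 2.2. Theorem 3.2 shows that $E_y(\phi_t)$ is convex, because $\mu_t\ge0$. It also shows that $E_1(\phi_t)$ has second derivative $\varepsilon\int\omega^n$. Hence $F(1)\ge-\frac12C\varepsilon\int\omega^n$. Let $\varepsilon\to0$. **Q.E.D.**

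**Corollary 3.4** *Let $\overline L_0$ and $\overline L$ be two positive metrics on $L$, and let $x$ be as in Definition 2.1. Assume that the $\omega_0$-harmonic form in the class of $x$ has constant length on each $X_\sigma$. Then*
$$
Q_{\overline L}(x)-\hat h(\overline L)\,\|x\|^2\ \ge\ Q_{\overline L_0}(x)-\hat h(\overline L_0)\,\|x\|^2 .
$$

**Proof:** On each $X_\sigma$ the constant $C$ is a quotient of intersection numbers on $X_K$. So it is independent of $\sigma$, and it equals $\|x\|^2/\|1\|^2$. Apply (1) to $x$ and to $1$, and use Theorem 3.3. **Q.E.D.**

**Remark.** A connected group of isometries fixes every harmonic form. So the hypothesis holds for all $x$ as soon as such a group acts transitively on each $X_\sigma$.

## 4 A criterion for the standard conjectures

Fix a positive $\overline L$. Let $\mathcal E^p$ be the space of classes $a(\eta)$, where $\eta$ has type $(p-1,p-1)$ and is orthogonal to the harmonic forms. Every arithmetic class is, in a unique way, the sum of an element of $\mathcal E$ and a class with harmonic curvature. The two summands are orthogonal for the intersection pairing, and each is stable under $\hat L$. The reduction of Künnemann rests on the following result.

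**Proposition 4.1** ([K2]) *The statements* (A$_p$) *and* (B$_p$) *hold in $\mathcal E$ for all $p$.*

For the other summand we use a variant of the criteria in [KM] and [KT, §1]. Let $\Lambda$ be the adjoint of multiplication by $\omega$. Let $A=\bigoplus A^p$ be a space of real harmonic $(p,p)$-forms which is stable under $\omega$ and $\Lambda$. Denote its primitive part by $P^p$.

Let $H$ be a graded space of classes with harmonic curvature which is stable under $\hat L$. It may lie in $\widehat{CH}^*(X)_{\mathbf R}$ or in the ring $N$ of Theorem 1.1. Assume that the sequences
$$
0\to A^{p-1}\xrightarrow{\ a\ }H^p\xrightarrow{\ c\ }A^p\to0 \tag{4}
$$
are exact. Then $Q_{\overline L}$ defines a quadratic form on each $P^p$.

**Proposition 4.2** *If $Q_{\overline L}$ is positive definite on $P^p$ and on $P^{p-1}$, then* (A$_p$) *and* (B$_p$) *hold in $H$. If it is not positive definite on $P^p$, then* (B$_p$) *fails.*

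**Proof:** Let $y\in P^j$ and $l=n-2j$. For any lift $\hat y\in H^j$ we have $\hat L^{l+1}\hat y=a(\omega^lz)$ with $z\in A^j$. Write $z=y'+\omega z'$ with $y'\in P^j$, and set $s(y)=\hat y-a(z')$. Then
$$
\hat L^{l+1}s(y)=a(\omega^ly'),\qquad \hat L^{l+2}s(y)=0 .
$$
This proves the second assertion.

If $l\ge1$, set $u(y)=\hat Ls(y)-a(y')\in H^{j+1}$. Then $\hat L^lu(y)=0$. Since $a(y')^2=0$, we also have
$$
\hat L^{l-1}u(y)^2=\hat L^{l+1}s(y)^2-2\hat L^la(y')s(y)=-\hat L^{l+1}s(y)^2 .
$$

Now let $k=n-2p\ge-1$, and let $x\in H^p$ satisfy $\hat L^{k+2}x=0$. Then $c(x)=y_0+\omega y_1$ with $y_0\in P^p$ and $y_1\in P^{p-1}$. Here $y_0=0$ if $k=-1$. Hence $x-s(y_0)-u(y_1)=a(z)$ with $z\in A^{p-1}$ and $\omega^{k+2}z=0$. The classical hard Lefschetz theorem gives $z=0$.

The mixed term $\widehat{\deg}(\hat L^{k+1}s(y_0)u(y_1))=\frac12\int\omega^{k+1}y_0'y_1$ vanishes. Therefore
$$
(-1)^p\,\widehat{\deg}(\hat L^{k+1}x^2)=(k+1)\,Q_{\overline L}(y_0)+(k+3)\,Q_{\overline L}(y_1).
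$$
This proves (B$_p$). It follows that $\hat L^{k+1}$ is injective on $H^p$. By (4), the spaces $H^p$ and $H^{n+1-p}$ have the same dimension, so (A$_p$) holds. **Q.E.D.**

## 5 Generalized flag varieties

Let $X=G/P$ over $\operatorname{Spec}\mathbf Z$, with $G$ simply connected. Let $G_c$ be the standard maximal compact subgroup of $G(\mathbf C)$. We begin with an inequality for heights. Its proof uses invariant theory in the way introduced into Arakelov geometry by Bost [B] and applied to tensor products by H. Chen [CH].

**Theorem 5.1** *For any two positive Hermitian line bundles on $G/P$,*
$$
\hat h(\overline L\otimes\overline M)\ \ge\ \hat h(\overline L)+\hat h(\overline M).
$$

**Proof:** For $m\ge1$ consider the lattices
$$
F_1=H^0(X,L^m),\qquad F_2=H^0(X,M^m),\qquad F_3=H^0(X,L^m\otimes M^m)^\vee ,
$$
with the $L^2$-metrics for a fixed volume form. Let $r_i$ be their ranks, and set $\hat\mu_i=-r_i^{-1}\log\operatorname{covol}F_i$. The arithmetic Hilbert–Samuel formula [SABK, VIII.2.3] states that
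$$
\hat\mu_1=m\hat h(\overline L)+o(m),\quad \hat\mu_2=m\hat h(\overline M)+o(m),\quad \hat\mu_3=-m\hat h(\overline L\otimes\overline M)+o(m).
$$

Multiplication of sections is a non-zero integral trilinear form $\tau$ on $F_1\times F_2\times F_3$. The square of its Hermitian norm is the integral of the product of the Bergman functions of $L^m$ and $M^m$. These functions are $O(m^n)$, so $\log\|\tau\|\le O(\log m)$.

We claim that $\tau$ is semistable for $\prod_i SL(F_{i,\mathbf C})$. This does not depend on the metrics, so we may check it with $G_c$-invariant ones. The moment map at $\tau$ consists of three traceless endomorphisms of the $F_{i,\mathbf C}$ which commute with $G_c$. These representations are irreducible by the Borel–Weil theorem. Hence the moment map vanishes at $\tau$, and the orbit of $\tau$ is closed [KN]. The claim follows.

So some homogeneous invariant of degree $D>0$ does not vanish at $\tau$. Let $\epsilon_i\in F_i^{\otimes r_i}$ be the alternating sum of the $r_i!$ tensor products of the elements of a basis of $F_i$. By the first fundamental theorem of invariant theory, we may take this invariant of the form
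$$
I=\big\langle\tau^{\otimes D},\ \pi\big(\epsilon_1^{\otimes D/r_1}\otimes\epsilon_2^{\otimes D/r_2}\otimes\epsilon_3^{\otimes D/r_3}\big)\big\rangle ,
$$
where $\pi$ permutes the factors. Then $I$ is a non-zero integer. As $\|\epsilon_i\|=\sqrt{r_i!}\,\operatorname{covol}F_i$, the Cauchy–Schwarz inequality gives
$$
0\le\frac1D\log|I|\le\log\|\tau\|+\sum_{i=1}^3\Big(\frac12\log r_i-\hat\mu_i\Big).
$$
Divide by $m$ and let $m\to\infty$. **Q.E.D.**

Since $X$ is cellular, the space $H$ of all classes with harmonic curvature fits into the exact sequence (4), where $A$ is the space of all harmonic forms ([KM, Prop. 6], [KT, §1]). So $Q_{\overline L}$ is a quadratic form on the primitive cohomology.

**Corollary 5.2** *For every positive $\overline L$ and every $y\in P^1$ we have $Q_{\overline L}(y)\ge\hat h(\overline L)\|y\|^2$.*

**Proof:** We may assume $n\ge2$. A lift $\hat y\in H^1$ is a real combination of finitely many first Chern classes. On the span of these classes and $\hat L$, the function $\hat h$ is continuous near $\hat L$ and homogeneous of degree one. By Theorem 5.1 it is concave at the rational points there, hence concave.

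So $g(t):=\hat h(\hat L+t\hat y)$ satisfies $g''(0)\le0$. Set $v(t)=\int(\omega+ty)^n$. Then $v'(0)=0$ and $v''(0)=-n(n-1)\|y\|^2$. Differentiating the identity
$$
\widehat{\deg}(\hat L+t\hat y)^{n+1}=(n+1)\,v(t)\,g(t)
$$
twice at $t=0$, we find
$$
Q_{\overline L}(y)=\hat h(\overline L)\|y\|^2-\frac{v(0)\,g''(0)}{n(n-1)} .
$$
**Q.E.D.**

Let $\overline L_0$ be $L$ with a $G_c$-invariant metric. We define
$$
\delta(X,L):=\hat h(\overline L_0)-\min_p\ \min_{0\ne y\in P^p}\frac{Q_{\overline L_0}(y)}{\|y\|^2}. \tag{5}
$$
By (1), this does not change when the metric is rescaled. Taking $y=1$ shows that $\delta\ge0$.

**Proof of Theorem 1.2:** a) By Corollary 3.4 and the remark following it, every positive metric satisfies
$$
Q_{\overline L}(y)\ge\big(\hat h(\overline L)-\delta\big)\|y\|^2
$$
for all primitive $y$. For an invariant metric, equality holds for some $y\ne0$. Both assertions now follow from Propositions 4.1 and 4.2.

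b) Combine Corollary 5.2 with the same two propositions.

c) We use invariant metrics. Choose a graded linear section $s:A\to H$ of (4). It defines an endomorphism $U$ of $A$ of degree zero by
$$
\hat L_0\,s(y)-s(\omega y)=a(Uy).
$$
If $T$ lowers the degree by one, then replacing $s$ by $s+a\circ T$ replaces $U$ by $U+[\omega,T]$. In the $\mathfrak{sl}_2$-module $\operatorname{End}A$, the space of weight zero is the direct sum of the invariants and of these commutators. So we may choose $s$ such that $U$ commutes with $\omega$ and $\Lambda$.

Then $U$ preserves $P^p$, and $\hat L_0^{k+1}s(y)=(k+1)\,a(\omega^kUy)$ for $y\in P^p$. Hence $\frac12U$ is the self-adjoint operator which represents $Q_{\overline L_0}$ with respect to $\|\cdot\|^2$. As $U$ commutes with $\omega$, all its eigenvalues occur on primitive classes. Thus
$$
2\delta=U(1)-(\text{smallest eigenvalue of }U\text{ on }A). \tag{6}
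$$

On $X\times X'$ take the section $y\otimes y'\mapsto s(y)\,s'(y')$. Its values have harmonic curvature for the product metric. The associated endomorphism is $U\otimes1+1\otimes U'$, and this commutes with the diagonal action of $\mathfrak{sl}_2$. Both terms in (6) are therefore additive.

d) By c) we may assume that $G$ is simple of rank at most two. The even Betti numbers of $G/P$ are then $1,1,\dots,1$ or $1,2,\dots,2,1$. So $P^p=0$ for $p\ge2$, and Corollary 5.2 gives $\delta=0$. **Q.E.D.**

**Example.** Let $X=SL_3/B$, and let $L$ have the weight $r\varpi_1+s\varpi_2$ with $r,s>0$. With the metric normalized as in [KK], the height formula of that article yields
$$
\hat h(\overline L_0)=\frac5{12}(r+s)+\frac{rs}{24(r+s)} .
$$
This is concave, as Theorem 5.1 requires. The power $X^m$ has non-zero primitive classes in codimension $\lfloor3m/2\rfloor$. Theorem 1.2 applies to every positive metric of positive height on $X^m$, whether or not it is a product metric.

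**Remark.** By (6), the conjectures for all arithmetically ample metrics on a given $(G/P,L)$ would follow if the class $1$ realized the smallest eigenvalue of $U$. We expect that it always does.

## 6 Abelian schemes

Let $X$ be an abelian scheme over $\mathcal O_K$. We recall some standard facts [MB]. A line bundle rigidified along the zero section has a unique metric which has translation invariant curvature and is compatible with the rigidification. We call its first Chern class *canonical*.

We write $\hat\theta$ for real combinations of canonical classes of symmetric bundles, and $\theta$ for their curvature. We write $\hat m$ for real combinations of canonical classes of antisymmetric bundles. These have curvature zero. One has $[2]^*\hat\theta=4\hat\theta$ and $[2]^*\hat m=2\hat m$. Every arithmetic divisor class has the form $\hat\theta+\hat m+a(\phi)$.

Let $\hat\theta_0$ be the symmetric part of $\hat L$. Let $\mathcal D=\operatorname{End}(X_K)\otimes\mathbf R$, with the Rosati involution of $\theta_0$. The classes $\hat\theta$ correspond bijectively to the symmetric elements $\alpha_\theta=\varphi_{\theta_0}^{-1}\varphi_\theta$ of $\mathcal D$, where $\varphi_\theta$ is the usual homomorphism to the dual abelian variety.

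Let $\mathcal V=X(K)\otimes\mathbf R$. It carries the Néron–Tate scalar product $(\cdot,\cdot)$, for which $(P,P)=\widehat{\deg}\,P^*\hat\theta_0$. The Rosati involution is the adjunction for this product. Let $e$ be the pull-back of the class of degree one on $\operatorname{Spec}\mathcal O_K$. It is the image of a constant under $a$. There is a linear bijection $P\mapsto\hat m(P)$ from $\mathcal V$ to the antisymmetric classes such that translation by $P\in X(K)$ acts by
$$
t_P^*\hat\theta=\hat\theta+\hat m(\alpha_\theta P)+(P,\alpha_\theta P)\,e,\qquad t_P^*\hat m(P')=\hat m(P')+2(P,P')\,e. \tag{7}
$$

Fix an embedding $\sigma$. The algebra $\mathcal D$ acts faithfully on the tangent space $T$ of $X_\sigma$ at the origin, and the Rosati involution is the adjunction for the metric $\theta_0$. So every simple $\mathcal D$-module occurs in $T$. A scalar product compatible with the involution on a simple module is unique up to a factor. Hence there is a $\mathcal D$-linear isometric embedding $\mathcal V\to T^r$ for some $r$.

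Contraction with $\theta_0$ identifies $T$ with the space of invariant $(0,1)$-forms. In this way we attach to $P\in\mathcal V$ forms $u_1(P),\dots,u_r(P)$, which depend linearly on $P$. Diagonalizing $\theta$ with respect to $\theta_0$ shows that, after scaling the $u_\nu$ by a common constant,
$$
n\sum_\nu i\,\overline{u_\nu(P)}\,u_\nu(P)\,\theta^{n-1}=(P,\alpha_\theta^{-1}P)\,\theta^n \tag{8}
$$
for every ample $\theta$.

**Lemma 6.1** *A product of $n+1$ classes of the types $\hat\theta$ and $\hat m$ has degree zero unless exactly two factors are of type $\hat m$. If $\hat w$ is a homogeneous polynomial of degree $n-1$ in the classes $\hat\theta$, with curvature $w$, then*
$$
\widehat{\deg}\big(\hat m(P)\,\hat m(P')\,\hat w\big)=-2\operatorname{Re}\sum_\nu\int_{X_\sigma}i\,\overline{u_\nu(P)}\,u_\nu(P')\,w . \tag{9}
$$

**Proof:** The map $[2]^*$ multiplies degrees by $2^{2n}$. It multiplies a product with $j$ antisymmetric factors by $2^{2n+2-j}$. This gives the first assertion.

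Let $\theta$ be ample. We have $\widehat{\deg}(t_P^*\hat\theta)^{n+1}=\widehat{\deg}\,\hat\theta^{n+1}=0$. Expanding by (7), we get
$$
\widehat{\deg}\big(\hat m(\alpha_\theta P)^2\,\hat\theta^{n-1}\big)=-\frac2n\,(P,\alpha_\theta P)\int_{X_\sigma}\theta^n .
$$
Both sides are quadratic in $P$, so this holds for all $P\in\mathcal V$. Replace $P$ by $\alpha_\theta^{-1}P$ and use (8). This gives (9) for $P=P'$ and $\hat w=\hat\theta^{n-1}$. The general case follows by polarization. **Q.E.D.**

Let $A$ be the algebra of cohomology classes on $X(\mathbf C)$ generated by the $\theta$. Let $W^p\subset H^{p-1,p}(X_\sigma)^r$ be the real span of the tuples $(w\,u_\nu(P))_\nu$ with $w\in A^{p-1}$ and $P\in\mathcal V$.

**Lemma 6.2** *The spaces $A$ and $W$ are stable under the operator $\Lambda$ of the Kähler class $\theta_0$.*

**Proof:** On invariant forms, $\Lambda$ is a sum of products of two contractions. So its value on a product is determined by its values on single factors and on pairs of factors. Normalize it by $\Lambda\theta_0=n$. Then $\Lambda$ kills $1$-forms, and for $v\in T$ we have
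$$
\begin{aligned}
\Lambda\theta&=\operatorname{tr}\alpha_\theta,\\
\Lambda(\theta\theta')&=(\Lambda\theta)\,\theta'+(\Lambda\theta')\,\theta-\theta'',\qquad \alpha_{\theta''}=\alpha_\theta\alpha_{\theta'}+\alpha_{\theta'}\alpha_\theta,\\
\Lambda(\theta\,\iota_v\theta_0)&=(\Lambda\theta)\,\iota_v\theta_0-\iota_{\alpha_\theta v}\theta_0 .
\end{aligned}
$$
To check these, diagonalize $\theta$. For the second formula it suffices to take $\theta'=\theta$. The trace is a quotient of intersection numbers, so it is the same on all components of $X(\mathbf C)$. The lemma follows, because $\mathcal V\to T^r$ is $\mathcal D$-linear. **Q.E.D.**

Consequently $A$ and $W$ inherit the Lefschetz decomposition, the Hodge–Riemann relations and Poincaré duality from cohomology.

**Proof of Theorem 1.1:** The condition $\hat h(\overline L)>0$ is (B$_0$), so it is necessary. Assume that it holds.

Write $\hat L=\hat\theta_0+\hat m(P_0)+a(\phi)$. We replace the classes $\hat\theta$ and $\hat m(P')$ by the right sides of (7) for $P=P_0$. The new classes have the same curvature as the old ones, and together with the image of $a$ they still generate $R$. Their intersection numbers are polynomial in $P_0\in\mathcal V$ and constant on the image of $X(K)$, hence constant. So Lemma 6.1 holds for the new classes. Keeping the old notation, we may thus assume that
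$$
\hat L=\hat\theta_0+a(\phi).
$$
Here $\hat\theta_0$ is the class of a metric $\overline L_0$ on $L$ with invariant curvature.

Let $S\subset N$ be the algebra generated by the $\hat\theta$, and let $B\subset N$ be the span of $S\cdot\hat m(\mathcal V)$. By Lemma 6.1, an element of $S$ with curvature zero is orthogonal to all of $R$. So the cohomology class identifies $S$ with $A$.

Consider a monomial with at least two factors $\hat m$. It is orthogonal to the image of $a$ and to every monomial containing a factor $\hat m$. Its pairing with $S$ is a linear form on $A$. By Poincaré duality on $A$, it is therefore equal in $N$ to $a(\eta)$ for a closed form $\eta$. Hence $N=(S+\operatorname{im}a)+B$. The two summands are orthogonal by Lemma 6.1.

Let $H$ be the space of elements of $S+\operatorname{im}a$ whose curvature is harmonic for $\omega=c(\hat L)$. We obtain an orthogonal decomposition
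$$
N=H\oplus\mathcal E\oplus B .
$$
Each summand is stable under $\hat L$. For $B$ this holds because $a(\phi)B=0$. It suffices to prove (A$_p$) and (B$_p$) on each summand. For $\mathcal E$ they are Proposition 4.1.

*The summand $H$.* Identify $A$ with a space of $\omega$-harmonic forms. For a harmonic form $\eta$, the class $a(\eta)\in N$ depends only on the pairing of $\eta$ with $A$, and it determines this pairing. So the sequence (4) is exact.

By Lemma 6.1 we have $\hat h(\overline L_0)=0$, and $Q_{\overline L_0}(x)=0$ for every $x\in S$ with primitive class. Invariant forms have constant length. Thus Corollary 3.4 gives
$$
Q_{\overline L}(x)\ \ge\ \hat h(\overline L)\,\|x\|^2 ,
$$
and Proposition 4.2 applies for all $p$.

*The summand $B$.* By (9), the pairing between expressions $\sum\hat w\,\hat m(P)$ is the pull-back of the pairing
$$
(u,u')\mapsto-2\operatorname{Re}\sum_\nu\int_{X_\sigma}i\,\bar u_\nu\,u'_\nu
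$$
on $W$. This pairing is non-degenerate on $W$, and the intersection pairing is non-degenerate on $B$. So $B\cong W$, and $\hat L$ acts as multiplication by $\theta_0$.

Statement (A$_p$) is now the hard Lefschetz theorem for $W$. If $0\ne u\in W^p$ and $\theta_0^{n+2-2p}u=0$, then the $u_\nu$ are primitive of type $(p-1,p)$. Therefore
$$
(-1)^{p-1}\sum_\nu\int_{X_\sigma}i\,\bar u_\nu\,u_\nu\,\theta_0^{n+1-2p}>0 ,
$$
which is (B$_p$). **Q.E.D.**

**Remark.** The hypothesis of Theorem 1.1 is strictly weaker than arithmetic ampleness. Start from the canonical metric $\overline L_0$ on a symmetric ample bundle. Choose a function $\phi$ which is negative at the origin and has positive mean value on each $X_\sigma$. For small $t>0$ the bundle $\overline L_0(t\phi)$ is positive, and it has positive height by Lemma 2.2. But the zero section has negative height.
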